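\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textbf{\alph*)},itemsep=0.5mm}

\newtheorem{Th}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Vect}{\mathrm{Span}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\dd}{\mathrm{d}}

\title{On the exact dimension of spaces of values of $G$-functions}
\author{Claude}
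\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F(z)=\sum_{k\geqslant 0}A_kz^k$ be a non-polynomial $G$-function with coefficients in a number field $\K$, let $\alpha\in\K^*$ and $\beta\in\Q\setminus\Z_{\leqslant 0}$. Lepetit proved that, for $\alpha$ in the disc of convergence, the numbers $\sum_k A_k\alpha^{k+n}/(k+\beta+n)^s$, $n\geqslant 1$, $0\leqslant s\leqslant S$, span a $\K$-vector space $\Phi_{\alpha,\beta,S}$ whose dimension lies between a multiple of $\log S$ and a multiple of $S$. We compute this dimension for almost all $\beta$. It is equal to $\rho S+\nu$, where $\rho$ is the least order of a recurrence satisfied by $(A_k)$ and $\nu$ depends neither on $\beta$ nor on $S$. The formula holds simultaneously for all $S\leqslant\eta\log Q$ and all $\beta$ of denominator at most $Q$, outside $Q^{\varepsilon}$ classes modulo $\Z$. For every $\beta$ we prove the upper bound $\rho S+O(1)$, whose slope is therefore optimal. The point $\alpha$ is arbitrary in the star domain of $F$, and may lie outside the disc of convergence. The proof combines the Andr\'e--Chudnovsky--Katz Theorem with Schneider's method, applied in the variable $\beta$ with estimates that are uniform in $S$.
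\end{abstract}

\section{Introduction}\label{sec:intro}

We regard $\Qbar$ as a subfield of $\C$. A series $\sum_{k\geqslant 0}a_kz^k\in\Qbar[[z]]$ is a \emph{$G$-function}, in the sense of Siegel, when:
\begin{enumerate}
\item it is annihilated by a nonzero element of $\Qbar[z,\dd/\dd z]$;
\item the \emph{house} of $a_k$, that is, the largest modulus of its conjugates, grows at most geometrically with $k$;
\item so does the least common denominator $\den(a_0,\dots,a_k)$.
\end{enumerate}
Algebraic power series, polylogarithms and hypergeometric series ${}_{p}F_{p-1}$ with rational parameters are the standard examples. The only deep fact on $G$-functions that we shall use is the \emph{Andr\'e--Chudnovsky--Katz Theorem} (see \cite[p.~719]{Andre} and \cite{Dwork}): a differential operator of minimal order $\mu$ for a nonzero $G$-function is Fuchsian with rational exponents, and it has a basis of solutions at $0$ of the form $(g_1(z),\dots,g_\mu(z))z^C$, where the $g_i$ are $G$-functions and $C\in\mathcal M_\mu(\Qbar)$ has rational eigenvalues.

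\bigskip

Throughout the paper, $\K$ is a number field, $F(z)=\sum_{k\geqslant 0}A_kz^k\in\K[[z]]$ is a non-polynomial $G$-function of radius of convergence $R$, and $L\in\K[z,\dd/\dd z]$ is a nonzero operator of minimal order $\mu$ such that $LF=0$. The \emph{star domain} $\mathcal D_F$ is the set of $z\in\C$ such that $F$ can be continued analytically along the segment $[0,z]$. For $\beta\in\Q\setminus\Z_{\leqslant 0}$, $n\geqslant 1$ and $s\geqslant 0$, the $G$-function
$$F_{\beta,n}^{[s]}(z)=\sum_{k=0}^\infty\frac{A_k}{(k+\beta+n)^s}z^{k+n}$$
extends holomorphically to $\mathcal D_F$. Given $\alpha\in\K^*\cap\mathcal D_F$, we study the dimension of
$$\Phi_{\alpha,\beta,S}:=\Vect_\K\left(F_{\beta,n}^{[s]}(\alpha),\ n\geqslant 1,\ 0\leqslant s\leqslant S\right).$$
Lepetit \cite[Theorem 1]{Lepetit} proved that, if $|\alpha|<R$, then as $S\to+\infty$
\begin{equation}\label{eq:lepetit}
\frac{1+o(1)}{[\K:\Q]\,C(F,\beta)}\log S\leqslant\dim_\K\Phi_{\alpha,\beta,S}\leqslant\ell_0(\beta)S+\mu .
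\end{equation}
Here $\ell_0(\beta)$ is at least the order $\ell$ of the recurrence on $(A_k)$ given by $L$. It is an unbounded function of $\beta$ as soon as $L$ has a non-integral exponent at infinity.

We shall close the gap in \eqref{eq:lepetit} for almost all $\beta$. Put $A_k=0$ for $k<0$, and let $\rho$ be the least integer for which there are $P_0,\dots,P_\rho\in\K[X]$, not all zero, with
\begin{equation}\label{eq:recA}
\forall k\in\Z,\qquad\sum_{j=0}^\rho P_j(k)A_{k-j}=0 .
\end{equation}
We fix such polynomials. We have $1\leqslant\rho\leqslant\ell$ and $P_\rho\neq0$. Let $m(\beta)\leqslant\deg P_\rho$ be the number of roots of $P_\rho(-x)$ in $\{\beta+1,\beta+2,\dots\}$, counted with multiplicity.

\begin{Th}\label{th:main}
Let $\alpha\in\K^*\cap\mathcal D_F$. There exist an integer $\nu\in\{0,\dots,\mu\}$ and a constant $c\geqslant1$, depending only on $F$, $\alpha$ and $\K$, with the following properties.
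\begin{enumerate}
\item For every $\beta\in\Q\setminus\Z_{\leqslant0}$ and every $S\geqslant1$,
$$\dim_\K\Phi_{\alpha,\beta,S}\leqslant\rho S+\nu+m(\beta).$$
\item For all integers $S\geqslant1$ and $Q\geqslant2$, there is a set of at most
$$\left(c+c\,\frac{\log Q}{S}\right)^{\rho S+\mu+1}$$
classes modulo $\Z$, outside which every $\beta$ with $\den(\beta)\leqslant Q$ satisfies
\begin{equation}\label{eq:exact}
\dim_\K\Phi_{\alpha,\beta,S'}=\rho S'+\nu\qquad\text{for all }1\leqslant S'\leqslant S .
\end{equation}
\end{enumerate}
If the leading coefficient of $L$ does not vanish at $\alpha$, then $\nu$ is the dimension of the $\K$-vector space spanned by $F(\alpha),F'(\alpha),\dots,F^{(\mu-1)}(\alpha)$.
\end{Th}

There are about $3Q^2/\pi^2$ classes of denominator at most $Q$. For fixed $S$, only a power of $\log Q$ of them can be exceptional. Since $c$ does not depend on $S$, we may also take $S=\lfloor\eta\log Q\rfloor$. The bound in \textbf{b)} is then at most $Q^{\rho\eta\log(c+2c/\eta)+o(1)}$, and we obtain:

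\begin{coro}\label{coro:log}
For every $\varepsilon>0$ there is $\eta>0$ such that, for $Q$ large enough, the equality $\dim_\K\Phi_{\alpha,\beta,S}=\rho S+\nu$ holds for all $1\leqslant S\leqslant\eta\log Q$ and all $\beta$ with $\den(\beta)\leqslant Q$, outside at most $Q^\varepsilon$ classes modulo $\Z$. In particular, for all but $Q^\varepsilon$ of the integers $q\leqslant Q$, it holds in this range of $S$ for every $\beta$ of denominator $q$.
\end{coro}

The logarithmic lower bound in \eqref{eq:lepetit} goes back to Rivoal \cite{Rivoal} and Marcovecchio \cite{Marcovecchio} for polylogarithms, and to Fischler and Rivoal \cite{FR1} for any $F$ and $\beta=0$. Fischler and Rivoal \cite{FR2} then treated points of the star domain, still with $\beta=0$; the case of other $\beta$ outside the disc is left open in \cite{Lepetit}. The order $\sqrt{S/\log S}$ was reached by Fischler \cite{Fischler} for polylogarithms, and by Mistiaen \cite{Mistiaen} for periodic coefficients. Full linear independence is classical when $\alpha$ is very small in terms of $S$ and $\beta$; see \cite{DHK} for Lerch functions. No such assumption is made here. Results in which the denominator of $\beta$ grows have been obtained for Hurwitz zeta values of a fixed weight: Li \cite{Li} proves that more than a proportion $1/(20\log q)$ of those of denominator $q$ are irrational. Finally, the algebraic independence of the odd zeta values has recently been announced by OpenAI (see \cite{FB}). That statement concerns one particular family of numbers, and we do not use it.

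One would like to have $\dim_\K\Phi_{\alpha,\beta,S}=\rho S+\nu$ for all $S$, outside finitely many classes of $\beta$. We do not prove this. In particular, for one prescribed $\beta$ and $S\to+\infty$, Theorem \ref{th:main} improves only the upper bound in \eqref{eq:lepetit}.

The lower bound in \eqref{eq:lepetit} deteriorates with $[\K:\Q]$. Our second result, which contains the Diophantine part of Theorem \ref{th:main}, shows that for almost all $\beta$ nothing is lost, even if the field varies with $\beta$ and has degree a small power of $Q$. Let $\xi_1=1,\xi_2,\dots,\xi_{\nu'}$ be a basis of the $\Qbar$-vector space spanned by $1$ and the numbers $F^{(i)}(\alpha)$, $i\geqslant0$, chosen among these numbers. We shall see that $\nu'\leqslant\mu+1$.

\begin{Th}\label{th:fields}
Let $\alpha\in\K^*\cap\mathcal D_F$. There is a constant $c'\geqslant 1$, depending only on $F$, $\alpha$ and $\K$, such that for all integers $S,D\geqslant1$ and $Q\geqslant2$ the following holds. For every $\beta$ with $\den(\beta)\leqslant Q$, outside at most
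$$\left(c'+c'\,\frac{D^2\log Q}{S}\right)^{\rho S+\nu'}$$
classes modulo $\Z$, the $\rho S+\nu'$ numbers
$$\xi_1,\dots,\xi_{\nu'},\qquad F_{\beta,n}^{[s]}(\alpha)\quad(1\leqslant n\leqslant\rho,\ 1\leqslant s\leqslant S)$$
are linearly independent over every number field of degree at most $D$.
\end{Th}

As in \cite{FR1,Lepetit}, we start from a recurrence in $n$. We view it as a difference system satisfied by a meromorphic function of $\beta+n$, so that a linear relation at $\beta$ propagates to $\beta+\N$. We then use many exceptional values of $\beta$ at once, in a variant of Schneider's method \cite{Schneider}. Auxiliary polynomials of this kind are the usual tool for counting rational values of transcendental functions; see \cite{BP}, and \cite{Besson} for the Gamma function. We take the coefficients of the relations as variables, as is done in o-minimal point counting \cite{HP}. No bound on their heights is needed, because we let $n$ tend to infinity. The zero estimate is a difference analogue of Shidlovskii's lemma (compare \cite{BB}).

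In Section \ref{sec:main} we construct the difference system, and we deduce Theorems \ref{th:main} and \ref{th:fields} from a counting statement, Theorem \ref{th:count}. That statement is proved in Section \ref{sec:count}. Section \ref{sec:examples} is devoted to examples.

\section{Proof of the main results}\label{sec:main}

We fix $\alpha\in\K^*\cap\mathcal D_F$. We write $\theta=z\,\dd/\dd z$ and $\N=\{0,1,2,\dots\}$.

\subsection{A recurrence relation and the upper bound}

Let $G$ be holomorphic on $\mathcal D_F\setminus\{0\}$ and meromorphic at $0$, with Laurent expansion $\sum g_kz^k$. For $\mathrm{Re}(x)$ large, set
$$\varphi_G(x)=\int_0^1t^{x-1}G(\alpha t)\,\dd t .$$
Subtracting from $G$ the first terms of its expansion, we see that $\varphi_G$ extends meromorphically to $\C$. Its poles are simple and lie in $\Z$, and its residue at $-k$ is $g_k\alpha^k$. We have
\begin{equation}\label{eq:rules}
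\varphi_{zG}(x)=\alpha\,\varphi_G(x+1),\qquad\varphi_{\theta G}(x)+x\varphi_G(x)=G(\alpha),
\end{equation}
the second identity being an integration by parts. Hence, for every polynomial $P$,
\begin{equation}\label{eq:rulesP}
\varphi_{P(\theta)G}(x)=P(-x)\varphi_G(x)+\big(\widetilde P(\theta,x)G\big)(\alpha),\qquad\text{where }\ \widetilde P(X,x)=\frac{P(X)-P(-x)}{X+x}.
\end{equation}
We write $\varphi=\varphi_F$. Then $F_{\beta,n}^{[0]}(\alpha)=\alpha^nF(\alpha)$ and
\begin{equation}\label{eq:values}
\forall s\geqslant0,\qquad F_{\beta,n}^{[s+1]}(\alpha)=\frac{(-1)^s}{s!}\,\alpha^n\varphi^{(s)}(\beta+n).
\end{equation}
Indeed, $\varphi(x)=\sum_kA_k\alpha^k/(k+x)$ when $|\alpha|<R$, and both sides of \eqref{eq:values} are holomorphic functions of $\alpha\in\mathcal D_F$.

Let $\Gamma$ be the $\K$-vector space spanned by the $F^{(i)}(\alpha)$, or equivalently by the $\theta^iF(\alpha)$, for $i\geqslant0$. Applying a linear form $\Gamma\to\K$ to the Taylor coefficients of $F$ at $\alpha$ gives a solution of $L$ in $\K[[z-\alpha]]$, and this solution determines the form. Therefore $\dim_\K\Gamma\leqslant\mu$ and $\nu'\leqslant\mu+1$.

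Consider any identity $\sum_jR_j(\theta)(z^jF)=0$, where $\mathbf R=(R_j)_{j\geqslant0}$ is a finite family in $\K[X]$. By \eqref{eq:rules} and \eqref{eq:rulesP},
\begin{equation}\label{eq:recphi}
\sum_j\alpha^jR_j(-x)\varphi(x+j)=B_{\mathbf R}(x),\qquad\text{where }\ B_{\mathbf R}(x)=-\sum_j\big(\widetilde{R_j}(\theta,x)(z^jF)\big)(\alpha).
\end{equation}
The function $B_{\mathbf R}$ is a polynomial with coefficients in $\Gamma$. Equation \eqref{eq:recA} says that $\mathbf P=(P_0,\dots,P_\rho)$ is such a family. Let $\Gamma_0\subset\Gamma$ be the $\K$-vector space spanned by $F(\alpha)$ and the coefficients of all the $B_{\mathbf R}$. We define
$$\nu:=\dim_\K\Gamma_0 .$$

\begin{prop}\label{prop:upper}
Let $\beta\in\Q\setminus\Z_{\leqslant0}$ and $S\geqslant1$.
\begin{enumerate}
\item We have $\Gamma_0\subset\Phi_{\alpha,\beta,S}$ and $\dim_\K\Phi_{\alpha,\beta,S}\leqslant\rho S+\nu+m(\beta)$.
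\item If the leading coefficient of $L$ does not vanish at $\alpha$, then $\Gamma_0=\Gamma$, and this space is spanned by $F(\alpha),\dots,F^{(\mu-1)}(\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{a)} By \eqref{eq:values} and \eqref{eq:recphi}, $B_{\mathbf R}(\beta+n)\in\Phi_{\alpha,\beta,S}$ for all $n\geqslant1$. By interpolation, the coefficients of $B_{\mathbf R}$ lie in $\Phi_{\alpha,\beta,S}$. Thus $\Phi_{\alpha,\beta,S}=\Gamma_0+\sum_{n\geqslant1}V_n$, where $V_n$ is spanned by the $\varphi^{(s)}(\beta+n)$, $0\leqslant s<S$.

Let $n\geqslant1$, and let $m_n$ be the order of $P_\rho(-x)$ at $\beta+n$. By \eqref{eq:recphi} with $\mathbf R=\mathbf P$, the first $S$ Taylor coefficients of $P_\rho(-x)\varphi(x+\rho)$ at $\beta+n$ lie in $\Gamma_0+V_n+\dots+V_{n+\rho-1}$. This space therefore contains $\varphi^{(s)}(\beta+n+\rho)$ for $s<S-m_n$, and adding $V_{n+\rho}$ raises its dimension by at most $m_n$. The result follows, since $\dim_\K(\Gamma_0+V_1+\dots+V_\rho)\leqslant\nu+\rho S$ and $\sum_nm_n=m(\beta)$.

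\textbf{b)} Write $z^\mu L=\sum_{i=0}^\mu\theta^i\circ\chi_i(z)$ with $\chi_i\in\K[z]$, so that $\chi_\mu(\alpha)\neq0$. The corresponding polynomial in \eqref{eq:recphi} is
$$-\sum_{i=1}^\mu\ \sum_{a+b=i-1}(-x)^a\,\theta^b(\chi_iF)(\alpha).$$
For $0\leqslant b<\mu$, its coefficient of $x^{\mu-1-b}$ is $\pm\chi_\mu(\alpha)\,\theta^bF(\alpha)$ plus a $\K$-linear combination of the $\theta^{b'}F(\alpha)$, $b'<b$. Hence $\Gamma_0$ contains $F(\alpha),\dots,F^{(\mu-1)}(\alpha)$. These numbers span $\Gamma$ because $\alpha$ is an ordinary point of $L$.
\end{proof}

The minimality of $\rho$ is used in the next lemma.

\begin{lem}\label{lem:indep}
The functions $1$ and $\varphi^{(s)}(x+j)$, for $s\geqslant0$ and $0\leqslant j<\rho$, are linearly independent over $\C(x)$.
\end{lem}

\begin{proof}
Suppose that $\sum_{s,j}R_{s,j}(x)\varphi^{(s)}(x+j)$ is a polynomial, where the $R_{s,j}\in\C[x]$ are not all zero. Let $s$ be maximal such that some $R_{s,j}$ is nonzero. The coefficient of $(x+k)^{-s-1}$ in the Laurent expansion at $-k$ vanishes, so
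$$\forall k\in\Z,\qquad\sum_{j=0}^{\rho-1}\alpha^{-j}R_{s,j}(-k)A_{k-j}=0 .$$
Apply a suitable $\K$-linear form $\C\to\K$ to the coefficients of the $R_{s,j}$. We get a nontrivial relation \eqref{eq:recA} of order less than $\rho$, which is impossible.
\end{proof}

\subsection{Size of the iterated recurrence}

\begin{defi}
A finite family of algebraic numbers has \emph{size at most $T$} if its members have house at most $e^T$ and a common denominator at most $e^T$.
\end{defi}

If two families have sizes at most $T_1$ and $T_2$, then the sums of at most $N$ products of a member of each form a family of size at most $T_1+T_2+\log N$. The first $n$ Taylor coefficients of a $G$-function form a family of size $O(n)$.

We shall prove that $n$ steps of the recurrence have size $O(Sn\log(3\,\den(\beta)))$. The logarithmic dependence on $\den(\beta)$ is essential here, whereas the constant of \cite[Theorem 2]{Lepetit} grows linearly with $\den(\beta)$. We therefore give a direct argument, in which $\beta$ enters only through the following elementary estimate.

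\begin{lem}\label{lem:lcm}
Let $a,b$ be coprime positive integers. As $n\to+\infty$,
$$\log\lcm(a,a+b,\dots,a+nb)\leqslant(1+2\log b+o(1))\,n .$$
\end{lem}

\begin{proof}
Put $d_n=\lcm(1,\dots,n)$. By the Prime Number Theorem, it is enough to show that $d_nb^n\prod_{k=0}^n(a+kb)/n!$ is a multiple of $\lcm(a,\dots,a+nb)$. At a prime $p$ dividing $b$, this follows from $v_p(b^n)\geqslant v_p(n!)$. Let $p\nmid b$ and $v=\max_kv_p(a+kb)$. Then $p^{v+1}>n$, and for $1\leqslant i\leqslant v$ at least $\max(1,\lfloor n/p^i\rfloor)$ of the factors $a+kb$ are divisible by $p^i$. The valuation of their product is therefore at least $v_p(n!)+v-v_p(d_n)$.
\end{proof}

\begin{lem}\label{lem:reduction}
There exist a number field $\LL\supset\K$, a finite set $\mathcal E\subset\Q$ and positive integers $\tau,c_1$, depending only on $F$, $\alpha$ and $\K$, such that for all $n\geqslant1$
\begin{equation}\label{eq:reduction}
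\varphi(x)=\sum_{i=0}^{\mu-1}R_{n,i}(x)\,\theta^iF(\alpha)+\sum_{i=0}^{\mu-1}\sum_{j=0}^{\tau-1}R_{n,i,j}(x)\,\varphi_{\theta^iF}(x+n+j).
\end{equation}
Here the $R_{n,i}$ and $R_{n,i,j}$ are linear combinations of $1$ and of the fractions
\begin{equation}\label{eq:fractions}
(x+k+\gamma)^{-a},\qquad\gamma\in\mathcal E,\quad0\leqslant k\leqslant n+\tau,\quad1\leqslant a\leqslant\mu,
\end{equation}
whose coefficients lie in $\LL$ and form a family of size at most $c_1n$.
\end{lem}

\begin{proof}
The vector $\mathbf F={}^t(F,\theta F,\dots,\theta^{\mu-1}F)$ satisfies a system $\theta\mathbf F=M\mathbf F$ with $M\in\mathcal M_\mu(\K(z))$. As $L$ is Fuchsian, $M$ has no pole at $0$. Choose $\Pi\in\K[z]$ such that $\Pi(0)\neq0$ and $\Pi M$ has polynomial entries.

By the Andr\'e--Chudnovsky--Katz Theorem, the system has a fundamental matrix $Y(z)z^C$, where the entries of $Y$ are $G$-functions and the set $\mathcal E$ of eigenvalues of $C$ lies in $\Q$. Thus
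\begin{equation}\label{eq:Y}
\theta Y+YC=MY .
\end{equation}
The Wronskian of a Fuchsian operator with rational exponents is algebraic, so $\det Y$ is a nonzero algebraic power series. By Eisenstein's theorem, the entries of $z^\tau Y^{-1}$ are $G$-functions for some $\tau\geqslant1$. We also take $\tau\geqslant\max(\deg\Pi,\deg\Pi M)$. Let $\LL\supset\K$ be a number field containing the entries of $C$ and the Taylor coefficients of $Y$.

For a row vector $p$ of formal Laurent series in $z$ with coefficients in $\LL(x)$, put $\nabla p=(\theta+x)p+pM$. Let $\mathbf e=(1,0,\dots,0)$, write $\mathbf eY=\sum_{k\geqslant0}\mathbf g_kz^k$, and set
$$w=\sum_{k\geqslant0}\mathbf g_k\,(x+k+C)^{-1}z^k,\qquad p=wY^{-1}.$$
By \eqref{eq:Y}, $\nabla p=(\theta w+xw+wC)Y^{-1}=\mathbf e$. Now write
$$p/\Pi=\sum_{k\geqslant-\tau}\pi_k(x)z^k,\qquad p_n=\Pi\sum_{k<n}\pi_k(x)z^k .$$
We have $(x+k+C)^{-1}=\sum_{\gamma\in\mathcal E}\sum_{a=1}^\mu C_{\gamma,a}(x+k+\gamma)^{-a}$ with fixed matrices $C_{\gamma,a}$, and the entries of $Y$ and of $z^\tau Y^{-1}/\Pi$ are $G$-functions. Hence the entries of the $\pi_k$, $k<n$, are linear combinations of the fractions \eqref{eq:fractions}, with a family of coefficients of size $O(n)$. The same holds for the $x\pi_k$ if we add the constant $1$ to these fractions.

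The vector $\mathbf e-\nabla p_n$ is a Laurent polynomial in $z$ of degree less than $n+\tau$. It is equal to $\nabla(p-p_n)$, so it is divisible by $z^n$. We write it $z^n\sum_{j<\tau}\mathbf r_j(x)z^j$. Multiplying by $\mathbf F$ on the right, we obtain
$$F=(\theta+x)(p_n\mathbf F)+\sum_{j=0}^{\tau-1}z^{n+j}\,\mathbf r_j(x)\mathbf F .$$
For $x$ real and large, apply the linear form $G\mapsto\varphi_G(x)$ to this identity. By \eqref{eq:rules}, we get \eqref{eq:reduction}, where the $R_{n,i}$ are the entries of $p_n$ at $z=\alpha$ and the $R_{n,i,j}$ are those of $\alpha^{n+j}\mathbf r_j$. They have the required form, and \eqref{eq:reduction} extends to all $x$ by analytic continuation.
\end{proof}

We enlarge $\LL$ so that $\Gamma\subset\LL\xi_1+\dots+\LL\xi_{\nu'}$. For $S\geqslant1$, let $y(x)$ be the column vector with the $r=\rho S+\nu'$ entries
\begin{equation}\label{eq:y}
\xi_1,\dots,\xi_{\nu'},\qquad\varphi^{(s)}(x+j)\quad(0\leqslant j<\rho,\ 0\leqslant s<S).
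\end{equation}
The next definition collects the properties of $y$ that we need.

\begin{defi}\label{def:adm}
Let $\mathcal L$ be the set of meromorphic functions on $\C$ which, for $\mathrm{Re}(x)>0$, are of the form
$$a+\int_0^\infty e^{-xv}g(v)\,\dd v,$$
where $a\in\C$ and $g:[0,+\infty)\to\C$ is real analytic (at $0$ as well) with at most polynomial growth. Let $\LL$ be a number field and $\sigma$ a positive integer. A column vector $y\in\mathcal L^r$ is \emph{$(\LL,\sigma)$-admissible} if:
\begin{enumerate}
\item its entries are linearly independent over $\Qbar(x)$;
\item for every $n\geqslant1$ there is $N_n\in\mathcal M_r(\LL(x))$ such that $y(x)=N_n(x)y(x+n)$;
\item for every sufficiently large $\beta\in\Q$, and every $n$ large enough in terms of $\beta$, the entries of $N_n(\beta)$ are defined and form a family of size at most $\sigma n\log(3\,\den(\beta))$.
\end{enumerate}
\end{defi}

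\begin{prop}\label{prop:adm}
There is an integer $c_2\geqslant1$, independent of $S$, such that the vector \eqref{eq:y} is $(\LL,c_2S)$-admissible.
\end{prop}

\begin{proof}
The entries lie in $\mathcal L$, because $\varphi^{(s)}(x+j)=\int_0^\infty e^{-xv}(-v)^se^{-jv}F(\alpha e^{-v})\,\dd v$. Condition \textbf{a)} follows from Lemma \ref{lem:indep} and the choice of the $\xi_i$.

Let $\widetilde y$ be the vector formed by the $\xi_i$ and the functions $\varphi_{\theta^iF}^{(s)}(x+j)$, with $0\leqslant i<\mu$, $0\leqslant j<\tau+\rho$ and $0\leqslant s<S$. By \eqref{eq:rulesP}, by \eqref{eq:recphi} with $\mathbf R=\mathbf P$, and by the derivatives of these identities, $\widetilde y=Vy$ for some matrix $V$ over $\LL(x)$.

In \eqref{eq:reduction}, replace $x$ by $x,x+1,\dots,x+\rho-1$ and differentiate up to $S-1$ times. We get $y(x)=\widetilde N_n(x)\widetilde y(x+n)$. The entries of $\widetilde N_n$ are linear combinations of $1$ and of the fractions $(x+k+\gamma)^{-a}$ with $\gamma\in\mathcal E$, $0\leqslant k\leqslant n+\tau+\rho$ and $1\leqslant a\leqslant\mu+S$. Their coefficients form a family of size at most $c_1n+O_S(1)$. This gives \textbf{b)}, with $N_n(x)=\widetilde N_n(x)V(x+n)$.

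Let $\beta\in\Q$ be such that $\beta+\gamma\geqslant1$ for all $\gamma\in\mathcal E$. The fractions above have modulus at most $1$ at $\beta$, and Lemma \ref{lem:lcm} bounds their common denominator. Moreover, $V(\beta+n)$ has size $O(\log n)$ for fixed $S$ and $\beta$. Hence, as $n\to+\infty$, the size of $N_n(\beta)$ is at most
$$\Big(c_1+(\mu+S)\sum_{\gamma\in\mathcal E}\big(1+2\log\den(\beta+\gamma)\big)+o(1)\Big)n .$$
Since $\den(\beta+\gamma)\leqslant\den(\beta)\,\den(\gamma)$, condition \textbf{c)} follows.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:fields}}

We shall apply the following result, proved in Section \ref{sec:count}. Its explicit dependence on $r$ is what allows $S$ to grow with $Q$.

\begin{Th}\label{th:count}
Let $y\in\mathcal L^r$ be $(\LL,\sigma)$-admissible, and let $D,Q\geqslant1$ be integers. Call a class $\beta+\Z$ \emph{exceptional} if it contains arbitrarily large numbers $t$ such that the entries of $y(t)$ are linearly dependent over some field $\LL'\supset\LL$ with $[\LL':\Q]\leqslant D$. Then the number of exceptional classes with $\beta\in\Q$ and $\den(\beta)\leqslant Q$ is at most
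$$\sigma\left(c_0+c_0\,\frac{D^2\log(3Q)}{r}\right)^r,\qquad c_0=30000 .$$
\end{Th}

\begin{proof}[Proof of Theorem \ref{th:fields}]
We discard the class $\Z$ and the classes that contain a root of $P_\rho(-x)$. Let $\beta$ lie in another class, and suppose that the numbers of Theorem \ref{th:fields} are linearly dependent over a number field of degree at most $D$. Let $\LL'$ be the compositum of this field and $\LL$. By \eqref{eq:values}, the entries of $y(\beta+1)$ are linearly dependent over $\LL'$.

For $t\in\beta+\Z$ we have $P_\rho(-t)\neq0$. So \eqref{eq:recphi} with $\mathbf R=\mathbf P$, and its derivatives, show that the entries of $y(t+1)$ lie in the $\LL$-span of those of $y(t)$. The entries of $y(\beta+n)$ are therefore linearly dependent over $\LL'$ for all $n\geqslant1$. By Proposition \ref{prop:adm} and Theorem \ref{th:count}, the total number of classes to be excluded is at most
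$$1+\deg P_\rho+c_2S\left(c_0+c_0\,\frac{[\LL:\Q]^2D^2\log(3Q)}{r}\right)^r,\qquad r=\rho S+\nu' .$$
As $S\leqslant r\leqslant2^r$ and $\log(3Q)\leqslant3\log Q$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Point \textbf{a)} and the last assertion are contained in Proposition \ref{prop:upper}. For \textbf{b)}, apply Theorem \ref{th:fields} with $D=[\LL:\Q]$, and let $\beta$ lie outside the classes excluded in its proof. Then $m(\beta)=0$. Let $1\leqslant S'\leqslant S$. Since $\Gamma_0\subset\sum_i\LL\xi_i$, the $\rho S'$ numbers $F_{\beta,n}^{[s]}(\alpha)$, $1\leqslant n\leqslant\rho$, $1\leqslant s\leqslant S'$, are $\K$-linearly independent modulo $\Gamma_0$. As $\Gamma_0\subset\Phi_{\alpha,\beta,S'}$, we get $\dim_\K\Phi_{\alpha,\beta,S'}\geqslant\rho S'+\nu$. Together with \textbf{a)}, this is \eqref{eq:exact}. The bound on the number of classes follows from $\nu'\leqslant\mu+1$.
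\end{proof}

\section{Quantitative results on the exceptional classes}\label{sec:count}

In this section we prove Theorem \ref{th:count}. We keep its notation and set $\lambda=\log(3Q)>1$.

\subsection{Propagation of the relations}

\begin{lem}\label{lem:growth}
Every nonzero function $\Delta\in\C[x,y_1,\dots,y_r]$ is holomorphic on $\mathrm{Re}(x)>0$, and there is $b>0$ such that $|\Delta(x)|\leqslant|x|^b$ for $\mathrm{Re}(x)\geqslant2$, and $|\Delta(x)|\geqslant x^{-b}$ for $x$ real and large.
\end{lem}

\begin{proof}
If $g_1$ and $g_2$ are real analytic on $[0,+\infty)$ with polynomial growth, so is their convolution $v\int_0^1g_1(vu)g_2(v-vu)\,\dd u$. Hence $\mathcal L$ is a $\C$-algebra. It contains $1/x$, so $x^{-k}\Delta\in\mathcal L$ for some $k$. The elements of $\mathcal L$ are holomorphic on $\mathrm{Re}(x)>0$ and bounded on $\mathrm{Re}(x)\geqslant1$. It remains to bound a nonzero element of $\mathcal L$ from below. With the notation of Definition \ref{def:adm}, it tends to $a$ as $x\to+\infty$. If $a=0$, then $g(v)\sim g_0v^i$ at $0$ for some $i\in\N$ and $g_0\neq0$, by analyticity. The function is then equivalent to $i!\,g_0\,x^{-i-1}$, by Watson's lemma.
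\end{proof}

The entries of $y$ are linearly independent over $\LL(x)$. So $N_1$ is invertible, the matrices $N_n$ are unique, and $N_n(x)=N_1(x)N_1(x+1)\cdots N_1(x+n-1)$.

Let $\B$ be a set of representatives of the exceptional classes of denominator at most $Q$; it is finite. We choose each $\beta\in\B$ positive and so large that condition \textbf{c)} of Definition \ref{def:adm} holds at $\beta$ and $N_1$ is defined and invertible on $[\beta,+\infty)$. We also require that $f_\beta\,y(\beta)=0$ for some nonzero row vector $f_\beta\in\LL_\beta^r$, where $\LL_\beta\supset\LL$ and $[\LL_\beta:\Q]\leqslant D$. Put $f_{\beta+n}=f_\beta N_n(\beta)\in\LL_\beta^r$. For all $t\in\B+\N$ we then have
\begin{equation}\label{eq:f}
f_t\neq0,\qquad f_t\,y(t)=0,\qquad f_{t+1}=f_tN_1(t).
\end{equation}
Moreover, whatever the size of the initial vectors $f_\beta$,
\begin{equation}\label{eq:sizef}
f_t\text{ has size at most }2\sigma\lambda t\text{ for all large }t\in\B+\N .
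\end{equation}

\subsection{A Hilbert function attached to the relations}

Let $\B'\subset\B$ and $X=(X_1,\dots,X_r)$. Let $I(\B')$ be the set of polynomials $A(x,X)\in\LL(x)[X]$ such that $A(t,X)$ vanishes on the line $\C f_t$ for all large $t\in\B'+\N$. It is a homogeneous radical ideal. We denote by $H(\B',d)$ the dimension over $\LL(x)$ of the part of degree $d$ of $\LL(x)[X]/I(\B')$. Thus $H(\emptyset,d)=0$, and
\begin{equation}\label{eq:H}
1\leqslant H(\B',d)\leqslant\binom{d+r-1}{r-1}\qquad\text{if }\B'\neq\emptyset .
\end{equation}
The next lemma says that, if analytic coefficients are allowed, a proportion $r/d$ of the monomials is enough to express all the others.

\begin{lem}\label{lem:section}
Let $\B'\neq\emptyset$, $d\geqslant1$ and $H=H(\B',d)$. There exist monomials $Z_1,\dots,Z_H$ forming a basis of the part of degree $d$ of $\LL(x)[X]/I(\B')$, an integer $h$ with $0\leqslant h\leqslant\min(H,rH/d)$, and functions $\Delta\neq0$ and $\Delta_{i,l}$ in $\LL[x,y_1,\dots,y_r]$, such that for all large $t\in\B'+\N$
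\begin{equation}\label{eq:section}
\Delta(t)Z_i(f_t)=\sum_{l=1}^h\Delta_{i,l}(t)Z_l(f_t),\qquad1\leqslant i\leqslant H .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal A=\LL(x)[X]/I(\B')$ and $\Lambda=y_1X_1+\dots+y_rX_r$. Let $\Omega$ be an algebraic closure of the field $\mathbb M$ of meromorphic functions on $\C$, and let $\Omega_0$ be the algebraic closure of $\LL(x)$ in $\Omega$. A meromorphic function on $\C$ that is algebraic over $\C(x)$ is rational. Hence $\Qbar(x)$ is algebraically closed in $\mathbb M$, and so $\mathbb M$ and $\Omega_0$ are linearly disjoint over $\Qbar(x)$. In particular, $y_1,\dots,y_r$ are linearly independent over $\Omega_0$.

We claim that $\Lambda$ is not a zero divisor in $\mathcal A\otimes_{\LL(x)}\Omega$. This algebra is reduced, since the characteristic is zero. It is the coordinate ring of a cone in $\Omega^r$, which is not reduced to $\{0\}$, by \eqref{eq:H}. Each irreducible component of this cone has positive dimension and is defined over $\Omega_0$, so it contains a nonzero point of $\Omega_0^r$. The form $\Lambda$ does not vanish at such a point. This proves the claim.

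Let $\mathcal A'=\mathcal A\otimes_{\LL(x)}\LL(x,y_1,\dots,y_r)$. By the claim, $\mathcal A'_d/\Lambda\mathcal A'_{d-1}$ has dimension
$$h=H(\B',d)-H(\B',d-1).$$
Choose monomials $Z_1,\dots,Z_h$ forming a basis of this quotient. They are independent in $\mathcal A_d$, and we complete them to a monomial basis $Z_1,\dots,Z_H$ of $\mathcal A_d$. Clearing denominators, we find $\Delta\neq0$ and $\Delta_{i,l}$ such that $\Delta Z_i-\sum_{l\leqslant h}\Delta_{i,l}Z_l$ lies in the ideal of $\LL[x,y_1,\dots,y_r][X]$ generated by $\Lambda$ and by finitely many elements of $I(\B')\cap\LL[x][X]$. Evaluating at $(t,f_t)$ and using \eqref{eq:f}, we obtain \eqref{eq:section}.

It remains to bound $h$. Fix a monomial order, and let $O_d\subset\N^r$ be the set of exponents of the monomials of degree $d$ that are not in the initial ideal of $I(\B')$. Then $|O_d|=H(\B',d)$. Lowering a positive coordinate of an element of $O_d$ by $1$ gives an element of $O_{d-1}$. Therefore
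$$d\,|O_d|=\sum_{\mathbf k\in O_d}\sum_{i=1}^rk_i\leqslant\sum_{\mathbf k\in O_{d-1}}\sum_{i=1}^r(k_i+1)=(d+r-1)\,|O_{d-1}| ,$$
and $h\leqslant\frac{r-1}{d+r-1}H\leqslant rH/d$.
\end{proof}

\subsection{The auxiliary polynomial}

From now on we take
\begin{equation}\label{eq:param}
d=\lceil1300\,D^2\lambda\rceil,\qquad\kappa=3\sigma d\,e^r .
\end{equation}
In this subsection and the next, we fix a nonempty set $\B'\subset\B$ and the objects given by Lemma \ref{lem:section}. For $t\in\B'+\N$, let $v_t$ be the column vector ${}^t(Z_1(f_t),\dots,Z_H(f_t))$. Let $n$ be an integer that is large in terms of all these data, and put
$$K=\sigma dn,\qquad T=\lambda K,\qquad n_0=\tfrac12e^{-r}n .$$
The constants implied in $O(1)$ do not depend on $n$.

\begin{prop}\label{prop:aux}
For $n$ large enough, there is a nonzero row vector $a(x)\in\Q[x]^H$ of degree less than $K$ such that $a(t)v_t=0$ for all $t\in(\B'+\N)\cap[n,n+n_0]$.
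\end{prop}

\begin{proof}
We look for $a=(a_1,\dots,a_H)$ in the form
\begin{equation}\label{eq:a}
a_i(x)=\sum_{k=0}^{K-1}a_{i,k}\binom xk,\qquad a_{i,k}\in\Z,\quad|a_{i,k}|\leqslant e^T .
\end{equation}
For $x\in\C$ with $|x|\leqslant2n$ and $k<K$, we have $\big|\binom xk\big|\leqslant\binom{2n+k}{k}\leqslant8^K\leqslant e^{2T}$.

\medskip
\emph{Lower bound.} Let $t\in(\B'+\N)\cap[n,n+n_0]$. By \eqref{eq:sizef}, $v_t$ has size at most $4\sigma\lambda dn=4T$. The numbers $\binom tk$, $k<K$, have the common denominator $\den(t)^{2K}\leqslant e^{2T}$: they are $p$-integral for $p\nmid\den(t)$, and $v_p(k!)\leqslant k$ for the other primes. Hence $a(t)v_t$ is an algebraic number of degree at most $D$, with a denominator at most $e^{6T}$ and house at most $HKe^{7T}\leqslant e^{8T}$. Taking the norm, we obtain
\begin{equation}\label{eq:liouville}
a(t)v_t=0\qquad\text{or}\qquad|a(t)v_t|\geqslant e^{-14DT}.
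\end{equation}

\emph{Choice of $a$.} For $1\leqslant l\leqslant h$, put $G_l=\sum_{i=1}^Ha_i\Delta_{i,l}$. By Lemma \ref{lem:growth}, $G_l$ is holomorphic and bounded by $e^{4T}$ on the disc $|x-n|\leqslant n/2$. Hence
$$G_l\left(n+\frac n2w\right)=\sum_{j\geqslant0}G_{l,j}\,w^j,\qquad|G_{l,j}|\leqslant e^{4T},$$
and the $G_{l,j}$ depend linearly on the $a_{i,k}$. Let $\delta=e^{-20DT}$ and $J=\lceil24DT/r\rceil\leqslant25DT/r$. The disc of radius $e^{4T}$ is covered by at most $(3e^{4T}/\delta)^2\leqslant e^{49DT}$ squares of side $\delta$. The families $(G_{l,j})_{l\leqslant h,\,j<J}$ thus fall into at most $e^{49DThJ}$ boxes. By Lemma \ref{lem:section} and \eqref{eq:param},
$$49DThJ\leqslant\frac{1225\,D^2T^2H}{d}=\frac{1225\,D^2\lambda}{d}\,THK<THK .$$
On the other hand, there are at least $e^{THK}$ families of integers $a_{i,k}$ in $[0,e^T]$. Two of them give the same box. Their difference is a nonzero vector \eqref{eq:a} such that $|G_{l,j}|\leqslant2\delta$ for all $l$ and all $j<J$.

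\medskip
\emph{Upper bound.} A point $t\in[n,n+n_0]$ corresponds to $|w|\leqslant e^{-r}<1/2$. For this choice of $a$, we therefore have
$$|G_l(t)|\leqslant4\delta+2e^{4T-rJ}\leqslant6\delta .$$
If moreover $t\in\B'+\N$, then \eqref{eq:section} and Lemma \ref{lem:growth} give
$$|a(t)v_t|=\frac1{|\Delta(t)|}\left|\sum_{l=1}^hG_l(t)Z_l(f_t)\right|\leqslant n^{O(1)}\,\delta\,e^{4T}\leqslant e^{-15DT}.$$
By \eqref{eq:liouville}, $a(t)v_t=0$.
\end{proof}

\subsection{A zero estimate}

We now show that the vanishing obtained in Proposition \ref{prop:aux} persists up to infinity along most of the classes.

\begin{prop}\label{prop:zero}
There exist an integer $k\geqslant1$ and a subset $\B''\subset\B'$ such that
$$|\B'\setminus\B''|<\kappa k\qquad\text{and}\qquad H(\B'',d)\leqslant H(\B',d)-k .$$
\end{prop}

\begin{proof}
Write the forms $Z_i(XN_1(x))$ in the basis $Z_1,\dots,Z_H$, modulo $I(\B')$, and clear denominators. By \eqref{eq:f}, we obtain a nonzero $u\in\LL[x]$ and a matrix $U\in\mathcal M_H(\LL[x])$, both independent of $n$, such that $u(t)v_{t+1}=U(t)v_t$ for all large $t\in\B'+\N$. For a row vector $p\in\LL(x)^H$, put $(\psi p)(x)=p(x+1)U(x)$. If $n$ is large enough, then for all $t\in\B'+\N$ with $t\geqslant n$ and all $p\in\LL[x]^H$,
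\begin{equation}\label{eq:psi}
(\psi p)(t)\,v_t=u(t)\,p(t+1)\,v_{t+1}\qquad\text{and}\qquad u(t)\neq0 .
\end{equation}

Let $a$ be given by Proposition \ref{prop:aux}. Let $\mathcal N$ be the $\LL(x)$-vector space spanned by the $\psi^ia$, $i\geqslant0$, and let $k\in\{1,\dots,H\}$ be its dimension. As $\psi$ is semilinear, $\mathcal N$ is stable under $\psi$ and has the basis $a,\psi a,\dots,\psi^{k-1}a$. Let $W$ be the $k\times H$ matrix with these rows. Its entries are polynomials of degree at most $K+O(1)$.

Let $E$ be a $k\times H$ matrix whose rows form a basis of the free $\LL[x]$-module $\mathcal N\cap\LL[x]^H$. This module is stable under $\psi$. So, applying $\psi$ row by row, we can write
$$W=M_1E,\qquad\psi E=M_2E,\qquad M_1,M_2\in\mathcal M_k(\LL[x]).$$
The polynomial $\det M_1$ divides the minors of order $k$ of $W$, and one of these is nonzero. Hence $\det M_1\neq0$ and $\deg\det M_1\leqslant k(K+O(1))$.

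Let $\B''$ be the set of $\beta\in\B'$ such that $\det M_1(t)\neq0$ for some $t\in(\beta+\N)\cap[n,n+n_0-H]$. Each element of $\B'\setminus\B''$ provides at least $n_0-H-1$ roots of $\det M_1$, and distinct elements provide distinct roots. Since $K/n_0=2\sigma de^r$, we get for $n$ large
$$|\B'\setminus\B''|\leqslant k\,\frac{K+O(1)}{n_0-H-1}<\kappa k .$$

Now let $\beta\in\B''$, and let $t$ be as in the definition of $\B''$. We have $a(t+i)v_{t+i}=0$ for $0\leqslant i<k$. By \eqref{eq:psi}, $W(t)v_t=0$, and therefore $E(t)v_t=0$. By \eqref{eq:psi} again,
$$u(t)\,E(t+1)\,v_{t+1}=M_2(t)\,E(t)\,v_t=0 .$$
By induction, $E(t')v_{t'}=0$ for all $t'\in t+\N$. The $k$ forms $\sum_iE_{l,i}(x)Z_i$, $1\leqslant l\leqslant k$, thus belong to $I(\B'')$. They are linearly independent modulo $I(\B')$, and $I(\B')\subset I(\B'')$. Hence $H(\B'',d)\leqslant H-k$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:count}}

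Choose $\B'\subset\B$ such that $|\B'|-\kappa H(\B',d)$ is maximal. If $\B'$ were nonempty, the subset $\B''$ of Proposition \ref{prop:zero} would give a strictly larger value. So $\B'=\emptyset$ and the maximum is $0$. By \eqref{eq:H} and \eqref{eq:param},
$$|\B|\leqslant\kappa H(\B,d)\leqslant3\sigma e^r\,d\binom{d+r-1}{r-1}=3\sigma e^r\,r\binom{d+r-1}{r}\leqslant\sigma\left(3e^2\Big(1+\frac dr\Big)\right)^r .$$
In the last step we used $3r\leqslant3^r$ and $\binom{d+r}{r}\leqslant e^r(1+d/r)^r$. As $d\leqslant1301D^2\lambda$ and $1301\cdot3e^2<30000$, Theorem \ref{th:count} is proved. \qed

\section{Examples}\label{sec:examples}

We return to some of the examples of \cite{Lepetit}. Below, \emph{for almost all $\beta$} means outside the classes counted in Theorems \ref{th:main} and \ref{th:fields}. Note that $\rho$ does not depend on the choice of $\K$, as one sees by applying a linear form to \eqref{eq:recA}.

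\subsection{Examples for which $\rho=1$}

\begin{itemize}
\item Let $F(z)=1/(1-z)$, so that $\rho=\nu=\nu'=1$ and $\mathcal D_F=\C\setminus[1,+\infty)$. We have $F_{\beta,1}^{[s]}(z)=\Phi_s(z,\beta)-\beta^{-s}$, where
$$\Phi_s(z,\beta)=\sum_{k=0}^\infty\frac{z^k}{(k+\beta)^s}$$
is Lerch's function. Fix any nonzero algebraic $\alpha\notin[1,+\infty)$. Then the numbers $1,\Phi_1(\alpha,\beta),\dots,\Phi_S(\alpha,\beta)$ are linearly independent over $\Q(\alpha)$ for all $\beta$ with $\den(\beta)\leqslant Q$, outside at most $(c+c\log(Q)/S)^{S+1}$ classes, where $c$ depends only on $\alpha$.

\item Let $F(z)={}_pF_{p-1}(a_1,\dots,a_p;b_1,\dots,b_{p-1};z)$ with rational parameters, where $b_j\notin\Z_{\leqslant0}$, $a_i\notin\Z$ and $a_i-b_j\notin\Z$. Then $\mu=p$ and $\rho=1$, and we may take $P_1(X)=-\prod_i(X-1+a_i)$. For $\alpha\in\K^*\setminus[1,+\infty)$ we obtain $\dim_\K\Phi_{\alpha,\beta,S}=S+\nu$ for almost all $\beta$, and
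$$\dim_\K\Phi_{\alpha,\beta,S}\leqslant S+2p$$
for every $\beta$. For comparison, if $\beta=a_1-N$ with $N\in\N$, the upper bound in \eqref{eq:lepetit} is at least $NS+p$.
\end{itemize}

\subsection{Examples for which $\rho\geqslant2$}

\begin{itemize}
\item Let $\alpha_1,\dots,\alpha_p\in\K^*\setminus[1,+\infty)$ be distinct. Take $F(z)=\sum_i1/(1-\alpha_iz)$ and $\alpha=1$, so that $\nu'=1$. The sequences $(\alpha_i^k)_k$ are linearly independent over $\C[k]$, and a Vandermonde determinant then gives $\rho=p$. Moreover, $F_{\beta,n}^{[s]}(1)-\sum_i\alpha_i^{-n}\Phi_s(\alpha_i,\beta)\in\K$. By Theorem \ref{th:fields}, for almost all $\beta$ the $pS+1$ numbers
$$1,\qquad\Phi_s(\alpha_i,\beta)\quad(1\leqslant i\leqslant p,\ 1\leqslant s\leqslant S)$$
are linearly independent over $\K$. This is the conclusion of \cite{DHK}, without any smallness condition on the $\alpha_i$.

\item Consider the two series
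$$F_1(z)=\frac1{\sqrt{1-6z+z^2}},\qquad F_2(z)=\sum_{k=0}^\infty\sum_{j=0}^k\binom kj^2\binom{k+j}j^2z^k ,$$
the second being the generating function of the Ap\'ery numbers. Their coefficients satisfy recurrences of order $2$. A recurrence of order $1$ over $\Q$ would make their radii of convergence rational, whereas these are $3-2\sqrt2$ and $17-12\sqrt2$. Hence $\rho=2$ in both cases. For $\alpha\in\K^*$ in the corresponding star domain and almost all $\beta$, the dimension of $\Phi_{\alpha,\beta,S}$ is therefore
$$2S+1\ \text{ for }F_1,\qquad2S+\dim_\K\Vect_\K\big(F_2(\alpha),F_2'(\alpha),F_2''(\alpha)\big)\ \text{ for }F_2 .$$
\end{itemize}

\bigskip

\emph{Keywords}: $G$-functions, linear independence, difference systems, Schneider's method.

\bigskip

\emph{2020 Mathematics Subject Classification}. Primary 11J72, 11J91; Secondary 34M03, 39A06.

\end{document}
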